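\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
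\newcommand{\cO}{\mathcal{O}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\sH}{\mathsf{H}}

\begin{document}

\title[Vertex operators and matrix factorizations]{Vertex operators and matrix factorizations on moduli spaces of framed torsion-free sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08, 17B69; Secondary 14C05, 14D21}

\begin{abstract}
Licata and Savage realized the $r$-colored Clifford algebra by Euler classes of Ext bundles on products of moduli spaces of framed rank $r$ torsion-free sheaves on $\mathbb{P}^2$, and predicted that their construction can be categorified. We give such a categorification for every $r$. The Koszul complex of the Ext bundle is made into a matrix factorization of the Hamiltonian of the torus action, and the resulting functors satisfy the Clifford relations up to natural isomorphism. Their composites lift the actions of the Heisenberg algebra and of $\widehat{\mathfrak{sl}}_r$. We also prove that the derived categories of coherent sheaves on these spaces carry no such action.
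\end{abstract}

\maketitle

\section*{Introduction}

The boson-fermion correspondence identifies the Fock representations of the Heisenberg and Clifford algebras, and expresses the generators of each algebra as vertex operators in those of the other (see \cite[Chapter~14]{Kac90}). Its bosonic side was found in the cohomology of Hilbert schemes of points by Nakajima \cite{Nak99} and Grojnowski \cite{Gro96}. Its fermionic side was first described in terms of torus fixed points, by Savage \cite{Sav06} and Licata \cite{Lic}. Carlsson and Okounkov \cite{CO12} then showed that the Chern classes of Ext bundles on products of Hilbert schemes are vertex operators.

In \cite{LS10}, Licata and Savage treated both sides at once, on the moduli spaces $\M(r,n)$ of framed rank $r$ torsion-free sheaves on $\mathbb{P}^2$. They presented the Ext bundle $\K$ as the cohomology of a complex of tautological bundles, and proved that its top non-vanishing Chern classes give actions of the $r$-colored Clifford and Heisenberg algebras on a subspace $\mathbf{A}$ of localized equivariant cohomology. They predicted that the method extends to K-theory and to a categorification of representations of the Heisenberg, Clifford and affine Lie algebras.

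Since then, the Ext operator has been computed in K-theory in rank one \cite{CNO14} and related to $W$-algebras in higher rank (see \cite{Neg16}), and Lemay \cite{Lem} has extended the cohomological construction to the other realizations of the basic representation of $\widehat{\mathfrak{gl}}_r$. On the categorical side, there are Heisenberg actions on modules over symmetric groups \cite{Kho14} and on derived categories of Hilbert schemes of ALE spaces \cite{CL12}. Gonz\'alez \cite{Gon} proved the Clifford relations conjectured by Cautis and Sussan \cite{CS15} for certain complexes in Khovanov's Heisenberg category; see \cite{FPS16} for another algebraic approach. Clifford relations for flag correspondences of derived Grassmannians were found by Jiang, Li and Zhao \cite{JLZ}, with applications to sheaves on blown-up surfaces, and were lifted to functors by Jiang and Zong \cite{JZ}. None of these categorical constructions uses the Ext bundle. Cautis and Licata \cite[Section~1.5]{CL11} asked for a functor lifting the Ext operator, and we know of no earlier one that satisfies the Clifford relations, even for $r=1$.

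In this paper we construct such functors for all $r$. The torus action on $\M(r,n)$ has a Hamiltonian $H$, and we work with equivariant matrix factorizations of $H$. The Grothendieck group of this category is a K-theoretic form of $\mathbf{A}$. From the complex of \cite{LS10} we build a kernel whose class is, up to a line bundle, the K-theoretic Euler class of $\K$. Its definition is global and makes no reference to fixed points. Our main result, Theorem~\ref{thm:clifford}, states that the associated functors satisfy the Clifford relations. Taking classes gives the relations in K-theory, and taking leading terms recovers the Clifford action of \cite[Theorem~3.6]{LS10}. Convolutions of the kernels lift the Heisenberg action (Theorem~\ref{thm:heis}) and the level one action of $\widehat{\mathfrak{sl}}_r$ (Corollary~\ref{cor:affine}). The construction also works on the fixed locus of any subgroup of the torus, and hence on quiver varieties of affine type $A$ (Theorem~\ref{thm:fixed}). One might hope to use derived categories of coherent sheaves instead of matrix factorizations. Theorem~\ref{thm:nogo} shows that this is impossible.

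The main step is to deform the ADHM equation to $[A,B]+ij=\zeta$, as in \cite{NS98,Wil98}. Over the deformation we write down a section and a cosection of $\K$ whose pairing is $\zeta$ times the difference of the two Hamiltonians, up to a multiple of $\zeta^2$. We divide the Koszul factorization by $\zeta$, and only then set $\zeta=0$. The sections are modelled on Nakajima's section defining Hecke correspondences \cite[Section~5]{Nak98} and on the Darboux transformations of Calogero--Moser theory. The division is a two-periodic form of the d\'ecalage operation of \cite{BO78}. Specialization from the deformed space is also used for stable envelopes in \cite{MO19}, and matrix factorizations related to Hilbert schemes appear with other potentials in \cite{OR18}.

Our categories are $\Z/2$-graded and semisimple, so the content of the main theorem is that a globally defined kernel has exactly the right multiplicities, with no cancellation. Our Heisenberg functors are obtained from the Clifford kernels by convolution. We do not construct them directly from the bundle used for the bosons in \cite{LS10}.

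The paper is arranged as follows. Section~\ref{sec:fock} fixes notation for Fock spaces, and Section~\ref{sec:moduli} introduces the moduli spaces and their categories of matrix factorizations. The functors are defined and the main theorems stated in Section~\ref{sec:functors}. The proofs occupy Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:further} treats affine Lie algebras and quiver varieties, and lists some open questions.

\section{Fock spaces}\label{sec:fock}

We follow the conventions of \cite[Section~1]{LS10}.

\subsection{Fermionic Fock space}

A \emph{semi-infinite monomial of charge $c$} is an expression $I=x_1\wedge x_2\wedge\cdots$, where $x_1>x_2>\cdots$ are integers and $x_k=c-k+1$ for $k\gg0$. We also regard $I$ as a subset of $\Z$. It determines a partition $\lambda(I)$ by $\lambda(I)_k=x_k-(c-k+1)$, whose size is denoted $|I|$. The \emph{boxes} of $\lambda(I)$ are the pairs $(k,m)$ with $1\le m\le\lambda(I)_k$, and the \emph{content} of $(k,m)$ is $m-k$. Let $\nu(I)$ be the number of boxes of positive content, and let $v_y(I)$ be the number of boxes of content $y-c$. Summing over $k$ gives
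\begin{equation}\label{eq:maya}
(t-1)\sum_y v_y(I)t^y=\sum_{k\ge1}\bigl(t^{x_k}-t^{c-k+1}\bigr),
\end{equation}
and therefore
\begin{equation}\label{eq:vy}
v_y(I)=\#\{x\in I\mid x>y\}-\max(c-y,0).
\end{equation}

Let $F$ be the vector space with the semi-infinite monomials as an orthonormal basis. For $p\in\Z$, set $\psi(p)I=0$ if $p\in I$. Otherwise set $\psi(p)I=(-1)^m(I\cup\{p\})$, where $m=\#\{x\in I\mid x>p\}$. Let $\psi(p)^*$ be the adjoint operator.

Fix $r\ge1$. The space $\mathbf{F}=F^{\otimes r}$ has a basis of $r$-tuples $\bI=(I^1,\dots,I^r)$. Such a tuple has a charge $\bc=(c^1,\dots,c^r)$, and we put $|\bI|=\sum_\alpha|I^\alpha|$ and $\nu(\bI)=\sum_\alpha\nu(I^\alpha)$. Write $\mathbf{F}^\bc_n$ for the span of the tuples of charge $\bc$ with $|\bI|=n$. The operators $\psi^l(p)$ and $\psi^l(p)^*$ act on the $l$th factor and change the charge by $\pm1_l$, where $1_l$ is the $l$th unit vector. They satisfy the relations of the \emph{$r$-colored Clifford algebra}:
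\[
\{\psi^l(p),\psi^l(q)^*\}=\delta_{pq},\qquad \{\psi^l(p),\psi^l(q)\}=\{\psi^l(p)^*,\psi^l(q)^*\}=0,
\]
and operators of different colors commute.

\subsection{Bosonic Fock space}

Sending $I$ to the Schur function $s_{\lambda(I)}$ identifies each charge sector of $F$ with the ring of symmetric functions. For $n\ne0$ put
\[
b^l(n)=\sum_{p\in\Z}\psi^l(p-n)\psi^l(p)^*.
\]
For $n>0$, the operator $b^l(-n)$ multiplies the $l$th factor by the $n$th power sum, and $b^l(n)$ is its adjoint \cite[Chapter~14]{Kac90}. Let $h^l(n)$ denote multiplication of the $l$th factor by the $n$th complete symmetric function. The $h^l(n)$ and their adjoints generate the integral form of the \emph{$r$-colored Heisenberg algebra} (see \cite{Kho14}). The $h^l(n)$ commute with each other, operators of different colors commute, and
\begin{equation}\label{eq:heis}
h^l(m)^*h^l(n)=\sum_{k=0}^{\min(m,n)}h^l(n-k)h^l(m-k)^*.
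\end{equation}

\section{Moduli spaces and matrix factorizations}\label{sec:moduli}

\subsection{The moduli space and its deformation}

Let $V=\C^n$ and $W=\C^r$. Consider quadruples $(A,B,i,j)$ with $A,B\in\End V$, $i\in\Hom(W,V)$ and $j\in\Hom(V,W)$. A quadruple is \emph{stable} if $\im i$ generates $V$ under $A$ and $B$. Put
\[
\tM(r,n)=\{(A,B,i,j,\zeta)\mid \zeta\in\C,\ [A,B]+ij=\zeta\id_V,\ (A,B,i,j)\text{ stable}\}/GL(V).
\]
On the stable locus $GL(V)$ acts freely and $[A,B]+ij$ is a submersion, so $\zeta:\tM(r,n)\to\C$ is a smooth morphism. Its fiber over $0$ is the moduli space $\M(r,n)$ of framed torsion-free sheaves \cite[Theorem~2.1]{Nak99}. This is a connected symplectic variety of dimension $2rn$, projective over an affine variety. We also write $V$ and $W$ for the tautological bundles.

\subsection{Torus actions and the Hamiltonian}

Let $T=(\C^*)^r\times\C^*$, with basic characters $e_1,\dots,e_r,t$. For $\bc\in\Z^r$, let $\tM_\bc(r,n)$ and $\M_\bc(r,n)$ denote the above spaces with the action
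\[
(A,B,i,j,\zeta)\mapsto(tA,\,t^{-1}B,\,ig_\bc^{-1},\,g_\bc j,\,\zeta),\qquad g_\bc=\operatorname{diag}(e_\alpha t^{c^\alpha}).
\]
The fixed points of $\M_\bc(r,n)$ are indexed by the basis elements $\bI$ of $\mathbf{F}^\bc_n$ \cite[Proposition~2.9]{NY05}. Let $w_1,\dots,w_r$ be the standard basis of $W$. At the point $\bI$ we have $j=0$, the vector $A^{k-1}B^{m-1}iw_\alpha$ is nonzero exactly when $(k,m)\in\lambda(I^\alpha)$, and these nonzero vectors form a basis of $V$. Thus the characters of $W$ and $V$ at $\bI$ are
\[
W_\bc=\sum_\alpha e_\alpha t^{c^\alpha},\qquad V_\bI=\sum_{\alpha,y}v_y(I^\alpha)\,e_\alpha t^y.
\]
The tangent space has character $\cN_\bI+\cN_\bI^*$ (see \cite[Theorem~2.11]{NY05} and its proof), where
\[
\cN_\bI=(t-1)V_\bI^*V_\bI+W_\bc^*V_\bI.
\]
Since the fixed points are isolated, the trivial character has multiplicity zero in $\cN_\bI$.

For a vector bundle $U$, put $\eu(U)=\sum_k(-1)^k[\Lambda^kU^*]$. We extend $\eu$ multiplicatively to virtual $T$-modules in which the trivial character has multiplicity zero. If $Z$ is any virtual $T$-module and $Z^T$ is its invariant part, then
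\begin{equation}\label{eq:flip}
\eu(Z-Z^*)=(-1)^{\rk Z-\rk Z^T}(\det Z)^{-1},
\end{equation}
because $(1-w^{-1})/(1-w)=-w^{-1}$.

Fix $a_1,\dots,a_r\in\C$ such that $1,a_1,\dots,a_r$ are linearly independent over $\mathbb{Q}$. Put $\rho_\bc=\operatorname{diag}(a_\alpha+c^\alpha)$, and define a $T$-invariant function on $\tM_\bc(r,n)$ by
\[
H_\bc=\tr(\rho_\bc\, ji)-\tr(AB).
\]

\begin{lemma}\label{lem:ham}
The critical points of $H_\bc$ on $\M_\bc(r,n)$ are the $T$-fixed points, and they are nondegenerate. Near $\bI$, the fixed locus of $\tM_\bc(r,n)$ is a smooth curve with local coordinate $\zeta$, on which $H_\bc=\zeta\,\mathcal{E}(\bI)$, where
\[
\mathcal{E}(\bI)=\sum_\alpha\sum_{(k,m)\in\lambda(I^\alpha)}(a_\alpha+c^\alpha+m-k).
\]
\end{lemma}

\begin{proof}
The element $(a_1,\dots,a_r,1)$ of $\operatorname{Lie}T$ generates the vector field $(A,-B,-i\rho_\bc,\rho_\bc j)$. Its contraction with the symplectic form $\tr(dA\wedge dB+di\wedge dj)$ is $-dH_\bc$. No nontrivial character of $T$ has differential vanishing on this element. Hence the zeros of the vector field are the $T$-fixed points, and its linearization there is invertible. This proves the first statement.

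The fixed locus of $\tM_\bc(r,n)$ is smooth over $\C$, and has relative dimension zero at $\bI$. At a point of this curve, our element of $\operatorname{Lie}T$ acts on $V$ by an operator $\varphi$ with $[\varphi,A]=-A$, $\varphi i=i\rho_\bc$ and $\tr\varphi=\mathcal{E}(\bI)$. Therefore
\[
\zeta\tr\varphi=\tr\bigl(\varphi([A,B]+ij)\bigr)=-\tr(AB)+\tr(\rho_\bc ji).\qedhere
\]
\end{proof}

\subsection{Matrix factorizations}

Let $X$ be a smooth quasi-projective $T$-variety and $f$ an invariant function on $X$. A \emph{factorization} of $f$ is a $\Z/2$-graded equivariant quasi-coherent sheaf with an odd equivariant endomorphism whose square is $f$. The \emph{absolute derived category} is the quotient of the homotopy category of factorizations by the thick subcategory generated by the totalizations of short exact sequences. Let $\MF^T(X,f)$ be the thick subcategory generated by the coherent factorizations. We write $[1]$ for the parity shift and $\Hom^*$ for the $\Z/2$-graded space of non-equivariant morphisms. We use the following standard facts.
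\begin{enumerate}
\item[(F1)] Every coherent factorization is isomorphic to a locally free one of finite rank. Derived tensor products, pullbacks and pushforwards exist, and satisfy the projection formula and flat base change. For $S\in\MF^T(X,f)$ one has $\Hom^*(S,S')=\mathbb{H}^*(X,S^\vee\otimes S')$, and the equivariant morphisms are the $T$-invariants in this space. See \cite{LP13,EP15,BFK14}.
\item[(F2)] Suppose that $f$ has finitely many critical points $x$, all nondegenerate and lying on $f^{-1}(0)$. Then the skyscraper sheaves $\cO_x$ generate the non-equivariant category $\MF(X,f)$ as a thick subcategory, they are mutually orthogonal, and $\Hom^*(\cO_x,\cO_x)$ is the Clifford algebra of the Hessian on $T_xX$. See \cite{Orl11,Dyc11,BEH87}.
\end{enumerate}

Call $(X,f)$ a \emph{Morse pair} if $f$ is as in (F2) and no $T_xX$, for $x$ critical, contains the trivial character. The critical points are then fixed by $T$. The derived restriction of $S\in\MF^T(X,f)$ to a critical point $x$ is a two-periodic complex. We call its cohomology the \emph{fiber} $S|_x$, and write $\ch_xS$ for the supercharacter of the fiber.

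\begin{lemma}\label{lem:simple}
Let $(X,f)$ be a Morse pair. For each critical point $x$, choose a sign $\epsilon_x$ and a virtual module $N_x$ with $T_xX=N_x+N_x^*$. Then there are objects $S_x$ with
\[
\dim S_x|_x=2^{\rk N_x},\qquad \ch_xS_x=\epsilon_x\eu(N_x),\qquad S_x|_y=0\quad(y\ne x),
\]
such that $\Hom^*(S_x,S_y)=\delta_{xy}\C$ and the evaluation map
\[
\bigoplus_x\Hom^*(S_x,S)\otimes S_x\to S
\]
is an isomorphism for every $S\in\MF^T(X,f)$.
\end{lemma}

\begin{proof}
Let $U\subseteq T_xX$ be the sum of the positive weight spaces for a generic cocharacter. It is maximal isotropic, so the Clifford algebra is equivariantly isomorphic to $\End(\Lambda^\bullet U)$. An invariant even idempotent of rank one cuts out an equivariant summand $S_x$ of $\cO_x$ with $\Hom^*(S_x,S_x)=\C$ and $\cO_x\cong\Lambda^\bullet U\otimes S_x$, up to a twist and a shift. By (F2), the evaluation map is an isomorphism once the action is forgotten. It is equivariant, so by (F1) it is an isomorphism in $\MF^T(X,f)$.

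The Koszul resolution gives $\cO_x|_x=\Lambda^\bullet T_x^*X$. Hence $S_x|_x$ has dimension $2^{\dim U}$, and its supercharacter is $\eu(U)$ times a sign and a character. By \eqref{eq:flip}, the same holds with $N_x$ in place of $U$. It remains to twist and shift $S_x$.
\end{proof}

\subsection{The category $\cA$ and integral functors}\label{sec:kernels}

By Lemma~\ref{lem:ham}, $(\M_\bc(r,n),H_\bc)$ is a Morse pair. Define
\[
\cA_\bc(r,n)=\MF^T(\M_\bc(r,n),H_\bc),\qquad \cA=\bigoplus_{\bc,n}\cA_\bc(r,n).
\]
Let $S_\bI$ be the object given by Lemma~\ref{lem:simple} with
\[
\ch_\bI S_\bI=(-1)^{\nu(\bI)}\eu(\cN_\bI).
\]
We also put $S_{-\bI}=S_\bI[1]$ and $S_0=0$. The Grothendieck group $K_0(\cA)$ is free over the representation ring $R(T)$, with basis $[S_\bI]$. The supercharacters of the fibers embed it in the localized equivariant K-theory of the moduli spaces. The leading term of the Chern character of $[S_\bI]$ restricts to the Euler class of half of the tangent space at $\bI$, and to zero at the other fixed points. Up to sign, it is therefore the class $[\bI]$ of \cite[Section~2.3]{LS10}. The space $\mathbf{A}$ is by definition the $\C$-span of these classes.

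Given Morse pairs $(X_1,f_1)$ and $(X_2,f_2)$, a kernel $\cP\in\MF^T(X_1\times X_2,f_2-f_1)$ defines the functor $\Phi_\cP(S)=\mathrm{pr}_{2*}(\mathrm{pr}_1^*S\otimes\cP)$, with all operations derived.

\begin{lemma}\label{lem:matrix}
There is an isomorphism of functors
\begin{equation}\label{eq:matrix}
\Phi_\cP\cong\bigoplus_{x,y}M_{xy}\otimes\Hom^*(S_x,-)\otimes S_y,
\end{equation}
where the $M_{xy}$ are finite-dimensional $\Z/2$-graded $T$-modules with
\[
\dim M_{xy}=\frac{\dim\cP|_{(x,y)}}{2^{\rk N_x+\rk N_y}},\qquad
\ch M_{xy}=\frac{\ch_{(x,y)}\cP}{(\ch_xS_x)^*\,\ch_yS_y}.
\]
In particular, $\Phi_\cP$ maps $\MF^T(X_1,f_1)$ to $\MF^T(X_2,f_2)$.
\end{lemma}

\begin{proof}
The product is a Morse pair. The object $S_x^\vee\boxtimes S_y$ has a single nonzero fiber, of the least possible dimension, so it is the simple object at $(x,y)$ up to a twist and a shift. Hence $\cP\cong\bigoplus M_{xy}\otimes S_x^\vee\boxtimes S_y$, and taking fibers gives the two formulas. The isomorphism \eqref{eq:matrix} follows from (F1).
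\end{proof}

We call a functor of the form \eqref{eq:matrix} a \emph{matrix functor}. The identity is one, and finite sums and composites of matrix functors are matrix functors. Two matrix functors that have isomorphic values on every $S_x$ are isomorphic. The dual transposed matrix defines a functor that is both left and right adjoint to the given one.

\section{Geometric Clifford and Heisenberg functors}\label{sec:functors}

\subsection{A complex of tautological bundles}

Fix $l\in\{1,\dots,r\}$, $\bc\in\Z^r$ and $n_1,n_2\ge0$, and put
\[
\bd=\bc+1_l,\qquad \delta=n_2-n_1,\qquad p=c^l+1+\delta.
\]
Let $\widetilde Y=\tM_\bc(r,n_1)\times_\C\tM_\bd(r,n_2)$. Its fiber over $\zeta=0$ is $Y=\M_\bc(r,n_1)\times\M_\bd(r,n_2)$. The subscripts $1$ and $2$ refer to the two factors. The complex of \cite[(3.1)]{LS10} makes sense on $\widetilde Y$:
\[
\Hom(V_1,V_2)\xrightarrow{\sigma}
\begin{matrix}t\Hom(V_1,V_2)\oplus t^{-1}\Hom(V_1,V_2)\\ \oplus\\ \Hom(W_1,V_2)\oplus\Hom(V_1,W_2)\end{matrix}
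\xrightarrow{\tau}\Hom(V_1,V_2),
\]
where
\begin{align*}
\sigma(\xi)&=(\xi A_1-A_2\xi,\ \xi B_1-B_2\xi,\ \xi i_1,\ -j_2\xi),\\
\tau(C,D,E,F)&=A_2D-DA_1+CB_1-B_2C+i_2F+Ej_1.
\end{align*}
Indeed, $\tau\sigma(\xi)=\xi\zeta-\zeta\xi=0$. We use a prime for the objects obtained by exchanging the subscripts $1$ and $2$. The middle terms of the two complexes are dual under the invariant pairing
\[
\omega\bigl((C,D,E,F),(C',D',E',F')\bigr)=\tr(CD')-\tr(DC')+\tr(EF')-\tr(FE').
\]
With respect to this pairing and the trace pairing, $\tau'$ is the transpose of $\sigma$ and $\tau$ is minus the transpose of $\sigma'$. By stability, $\sigma$ and $\sigma'$ are injective on every fiber. Thus $\K=\ker\tau/\im\sigma$ and $\K'=\ker\tau'/\im\sigma'$ are vector bundles of rank $r(n_1+n_2)$, and $\omega$ identifies $\K'$ with $\K^*$. On $Y$ they are the Ext bundles of \cite{LS10}.

For $g\in\Hom(W_1,W_2)$, put $\theta=i_2gj_1$ and
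\begin{align*}
s_1(g)&=(0,\ 0,\ i_2g,\ -gj_1),\\
s_A(g)&=(0,\ -\theta,\ A_2i_2g,\ -gj_1A_1),\\
s_B(g)&=(\theta,\ 0,\ B_2i_2g,\ -gj_1B_1),\\
s_{AB}(g)&=(\theta A_1,\ -B_2\theta,\ A_2B_2i_2g,\ -gj_1A_1B_1).
\end{align*}
Substitution shows that each of these lies in $\ker\tau$. Identify $W_1$ and $W_2$ with $\C^r$. Let $P$ be the projection onto the $l$th coordinate and let $Q=1-P$. Put $\mu_k=j_ki_k$ and $\pi_k=\tr(P\mu_k)$, and set
\[
\Theta=P\mu_1Q+\tfrac12Q(\mu_1+\mu_2)Q+\tfrac12(\pi_2-\pi_1+\delta\zeta)Q+\zeta(a_l+c^l-\rho_\bc).
\]
Define sections of $\K$ and $\K'$ by
\begin{equation}\label{eq:sections}
s=s_A(P)+s_1(Q),\qquad s'=s'_B(P)+s'_{AB}(Q)+s'_1(\Theta).
\end{equation}

\begin{proposition}\label{prop:pairing}
The sections $s$ and $s'$ are $T$-invariant, and $\omega(s,s')=\zeta G$, where
\[
G=\mathrm{pr}_2^*H_\bd-\mathrm{pr}_1^*H_\bc-\zeta\Bigl(\delta(a_l+c^l)+\tfrac12\delta(\delta+1)\Bigr).
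\]
\end{proposition}

This is proved in Section~\ref{sec:pairing}.

\subsection{Geometric Clifford functors}

Let $(\Lambda,\partial)$ be a locally free factorization of $\zeta G$. Define subsheaves
\[
(\eta\Lambda)^{\mathrm{ev}}=\{v\in\Lambda^{\mathrm{ev}}\mid\partial v\in\zeta\Lambda^{\mathrm{odd}}\},\qquad(\eta\Lambda)^{\mathrm{odd}}=\Lambda^{\mathrm{odd}}.
\]
Equip $\eta\Lambda$ with the differential that is $\zeta^{-1}\partial$ on the even part and $\partial$ on the odd part. This is a coherent factorization of $G$. It has no $\zeta$-torsion, so its derived restriction to $Y$ is $\eta\Lambda/\zeta\eta\Lambda$.

By Proposition~\ref{prop:pairing}, the Koszul factorizations
\[
\Lambda=(\Lambda^\bullet\K',\ \iota_s+s'\wedge{}),\qquad\Lambda'=(\Lambda^\bullet\K,\ \iota_{s'}-s\wedge{})
\]
have potentials $\zeta G$ and $-\zeta G$. Put
\begin{equation}\label{eq:Z}
u=e_lt^p,\qquad u_0=e_lt^{c^l+1},\qquad Z=tu^{-1}V_1-u_0^{-1}V_2,
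\end{equation}
and define
\[
\cP=(\eta\Lambda/\zeta\eta\Lambda)\otimes\det Z,\qquad\cP'=(\eta\Lambda'/\zeta\eta\Lambda')\otimes(\det Z)^{-1}.
\]
These are coherent factorizations on $Y$ of $H_\bd-H_\bc$ and $H_\bc-H_\bd$ respectively.

\begin{definition}
The \emph{geometric Clifford functors} $\Psi^l(p),\Psi^l(p)^*:\cA\to\cA$ have components
\[
\Psi^l(p)=\Phi_\cP:\cA_\bc(r,n_1)\to\cA_\bd(r,n_2),\qquad
\Psi^l(p)^*=\Phi_{\cP'}:\cA_\bd(r,n_2)\to\cA_\bc(r,n_1),
\]
for all $\bc$ and all $n_1,n_2\ge0$ with $n_2-n_1=p-c^l-1$. They are zero on the remaining summands.
\end{definition}

\begin{theorem}\label{thm:clifford}
Let $r\ge1$, $l\in\{1,\dots,r\}$ and $p\in\Z$.
\begin{enumerate}
\item[(a)] For every $\bI$ there are isomorphisms in $\cA$
\[
\Psi^l(p)S_\bI\cong S_{\psi^l(p)\bI},\qquad\Psi^l(p)^*S_\bI\cong S_{\psi^l(p)^*\bI}.
\]
\item[(b)] The functors $\Psi^l(p)$ and $\Psi^l(p)^*$ are biadjoint, their squares are zero, and
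\[
\Psi^l(p)\Psi^l(p)^*\oplus\Psi^l(p)^*\Psi^l(p)\cong\id.
\]
If $\mathsf{X}\in\{\Psi^l(p),\Psi^l(p)^*\}$ and $\mathsf{Y}\in\{\Psi^k(q),\Psi^k(q)^*\}$, then
\[
\mathsf{X}\mathsf{Y}\cong\mathsf{Y}\mathsf{X}[1]\quad(k=l,\ q\ne p),\qquad\mathsf{X}\mathsf{Y}\cong\mathsf{Y}\mathsf{X}\quad(k\ne l).
\]
\item[(c)] In the non-localized group $K_T(Y)$ we have
\[
[\cP^{\mathrm{ev}}]-[\cP^{\mathrm{odd}}]=\eu(\K)\det Z,\qquad[\cP'^{\,\mathrm{ev}}]-[\cP'^{\,\mathrm{odd}}]=\eu(\K')(\det Z)^{-1}.
\]
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proof1}. It does not use the hook length identities of \cite{LS10}.

\begin{corollary}\label{cor:decat}
Convolution with the classes $\eu(\K)\det Z$ and $\eu(\K')(\det Z)^{-1}$ defines an action of the $r$-colored Clifford algebra on the localized equivariant K-theory of $\bigsqcup_{\bc,n}\M_\bc(r,n)$. It preserves $K_0(\cA)$, and $[S_\bI]\mapsto\bI$ intertwines it with the action on $\mathbf{F}$. Likewise, the top Chern classes of $\K$ and $\K'$ define an action on $\mathbf{A}$ that is isomorphic to $\mathbf{F}$.
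\end{corollary}

\begin{proof}
By the localization formula and part (c), the matrix coefficients of these convolutions in the basis $[S_\bI]$ are the supercharacters in Lemma~\ref{lem:matrix}. Part (a) gives their values. The last statement follows by taking leading terms of Chern characters.
\end{proof}

The last statement is the Clifford action of \cite[Theorem~3.6]{LS10}. Comparing the two statements, starting from the vacuum, shows that the signs left open in Section~\ref{sec:kernels} are all positive.

\subsection{Geometric Heisenberg functors}

Put $\mathsf{X}^l(p)=\Psi^l(p+1)\Psi^l(p)^*$, and define
\begin{align*}
\sH^l(n)&=\bigoplus_{p_1<\dots<p_n}\mathsf{X}^l(p_n)\cdots\mathsf{X}^l(p_1)\quad(n\ge0),\\
\mathsf{B}^l(n)&=\bigoplus_{p\in\Z}\Psi^l(p-n)\Psi^l(p)^*\quad(n\ne0).
\end{align*}
Let $\sH^l(n)^*$ be the adjoint of $\sH^l(n)$, obtained by reversing each word and exchanging $\Psi$ with $\Psi^*$.

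\begin{theorem}\label{thm:heis}
These sums are finite on each $\cA_\bc(r,k)$. On $K_0(\cA)$, the functors $\sH^l(n)$, $\sH^l(n)^*$ and $\mathsf{B}^l(n)$ act as $h^l(n)$, $h^l(n)^*$ and $b^l(n)$. There are isomorphisms of functors
\begin{gather*}
\sH^l(m)\sH^k(n)\cong\sH^k(n)\sH^l(m),\qquad \sH^l(m)^*\sH^k(n)\cong\sH^k(n)\sH^l(m)^*\quad(k\ne l),\\
\sH^l(m)^*\sH^l(n)\cong\bigoplus_{q=0}^{\min(m,n)}\sH^l(n-q)\sH^l(m-q)^*,
\end{gather*}
where the first holds for all $k$ and $l$.
\end{theorem}

The proof is given in Section~\ref{sec:proof2}. By \cite[Theorem~3.14]{LS10}, the functor $\mathsf{B}^l(n)$ therefore lifts $|n|$ times the geometric boson $P^l(n)$ of that paper. The classes $\gamma^l$, which are defined there by localization in order to separate the colors, are not needed here.

\begin{remark}
Match $S_\bI$ with the outer product of the Specht modules of $\lambda(I^1),\dots,\lambda(I^r)$. By the branching rule, $\sH^l(1)$ and $\sH^l(1)^*$ become induction and restriction in the $l$th factor. Hence they generate an action of Khovanov's category \cite{Kho14} for each color. The natural transformations of this action are transported from the symmetric groups.
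\end{remark}

\subsection{Derived categories of coherent sheaves}

Let $\mathcal{D}_\bc(r,n)$ be the bounded derived category of $T$-equivariant coherent sheaves on $\M_\bc(r,n)$, and let $\mathcal{D}$ be the direct sum of these categories. The next result excludes an action on $\mathcal{D}$, even if the direct sum in Theorem~\ref{thm:clifford}(b) is weakened to an exact triangle.

\begin{theorem}\label{thm:nogo}
Fix $r$, $l$ and $p$. There are no exact functors $\Psi,\Psi^*:\mathcal{D}\to\mathcal{D}$, commuting with tensoring by characters of $T$, that have the following properties.
\begin{enumerate}
\item[(i)] They shift $(\bc,n)$ as $\psi^l(p)$ and $\psi^l(p)^*$ do, and each is nonzero on $\mathcal{D}_\bc(r,n)$ whenever the corresponding operator is nonzero on $\mathbf{F}^\bc_n$.
\item[(ii)] $\Psi^2=0$ and $(\Psi^*)^2=0$.
\item[(iii)] There are natural transformations $\Psi\Psi^*\to\id\to\Psi^*\Psi$ that extend to an exact triangle on every object.
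\end{enumerate}
The same is true with the two composites in \textup{(iii)} exchanged, and for the non-equivariant derived categories.
\end{theorem}

This is also proved in Section~\ref{sec:proof2}.

\section{Proof of Theorem~\ref{thm:clifford}}\label{sec:proof1}

\subsection{The pairing of the two sections}\label{sec:pairing}

\begin{proof}[Proof of Proposition~\ref{prop:pairing}]
The torus acts on the middle term of the complex by
\[
(C,D,E,F)\mapsto(tC,\,t^{-1}D,\,Eg_\bc^{-1},\,g_\bd F),
\]
and $g_\bd=g_\bc(tP+Q)$. Substitution shows that $s_A(P)$, $s_1(Q)$, $s'_B(P)$ and $s'_{AB}(Q)$ are invariant. The matrix $\Theta$ transforms into $g_\bc\Theta g_\bd^{-1}$, so $s'_1(\Theta)$ is invariant as well.

On either factor, put $\mu^A=jAi$, $\mu^{AB}=jABi$ and $\mu^{BA}=jBAi$. The equation $[A,B]+ij=\zeta$ gives $\tr\mu=n\zeta$ and $\mu^{AB}-\mu^{BA}=\zeta\mu-\mu^2$. Since $\tr(AB[A,B])=\frac12\tr([A,B]^2)$, it also gives
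\begin{equation}\label{eq:p1}
\tr\mu^{AB}=\zeta\tr(AB)+\tfrac12n\zeta^2-\tfrac12\tr\mu^2.
\end{equation}
Put $q_k=Q\mu_kQ$ and $\chi_k=\tr(P\mu_kQ\mu_k)$. Then
\begin{equation}\label{eq:p2}
\begin{gathered}
\tr\mu_k^2=\pi_k^2+2\chi_k+\tr q_k^2,\qquad\tr(P\mu_k^2)=\pi_k^2+\chi_k,\\
\tr q_1-\tr q_2=\pi_2-\pi_1-\delta\zeta.
\end{gathered}
\end{equation}
Written out, the sections are
\begin{align*}
s&=(0,\ -i_2Pj_1,\ A_2i_2P+i_2Q,\ -Pj_1A_1-Qj_1),\\
s'-s'_1(\Theta)&=(i_1Pj_2+i_1Qj_2A_2,\ -B_1i_1Qj_2,\\
&\qquad B_1i_1P+A_1B_1i_1Q,\ -Pj_2B_2-Qj_2A_2B_2).
\end{align*}
Their pairing is
\begin{align*}
&\pi_1\pi_2+\tr(P\mu_1Q\mu_2^A)-\tr(P\mu_2^{BA})-\tr(Q\mu_2^{AB})+\tr\mu_1^{AB}\\
&\qquad=\tr\mu_1^{AB}-\tr\mu_2^{AB}+\zeta\pi_2-\pi_2^2-\chi_2+\pi_1\pi_2+\tr(P\mu_1Q\mu_2^A).
\end{align*}
By \eqref{eq:p1} and \eqref{eq:p2}, this equals
\begin{multline}\label{eq:p3}
\zeta\bigl(\tr A_1B_1-\tr A_2B_2+\pi_2\bigr)-\tfrac12\delta\zeta^2\\
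-\tfrac12(\pi_2-\pi_1)^2-\chi_1-\tfrac12(\tr q_1^2-\tr q_2^2)+\tr(P\mu_1Q\mu_2^A).
\end{multline}
Since $\Theta P=0$, we have
\[
\omega(s,s'_1(\Theta))=\tr(\Theta\mu_1)-\tr(Q\Theta\mu_2)-\tr(P\Theta\mu_2^A).
\]
The four terms of $\Theta$ contribute, in order,
\begin{gather*}
\chi_1-\tr(P\mu_1Q\mu_2^A),\qquad\tfrac12(\tr q_1^2-\tr q_2^2),\qquad\tfrac12\bigl((\pi_2-\pi_1)^2-\delta^2\zeta^2\bigr),\\
\zeta\tr\bigl(\rho_\bc(\mu_2-\mu_1)\bigr)-\delta(a_l+c^l)\zeta^2.
\end{gather*}
Adding these to \eqref{eq:p3} cancels its second line. Since $\rho_\bd=\rho_\bc+P$, what remains is $\zeta G$.
\end{proof}

\subsection{Combinatorics of fixed points}

Call a fixed point $(\bI,\bJ)\in Y$ \emph{good} if $\bJ=\pm\psi^l(p)\bI$. By Lemma~\ref{lem:ham}, on the fixed curve through $(\bI,\bJ)$ we have $G=\kappa\zeta$, where
\[
\kappa=\mathcal{E}(\bJ)-\mathcal{E}(\bI)-\delta(a_l+c^l)-\tfrac12\delta(\delta+1).
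\]

\begin{lemma}\label{lem:bad}
If $s$ and $s'$ vanish at $(\bI,\bJ)$ and $\kappa=0$, then $(\bI,\bJ)$ is good.
\end{lemma}

\begin{proof}
At $(\bI,\bJ)$ we have $j_1=0$, $j_2=0$ and $\Theta=0$. The vanishing of $s$ means that there is a map $\xi:V_1\to V_2$ intertwining $A$ and $B$, with $\xi i_1=A_2i_2P+i_2Q$. Applying $\xi$ to the vectors $A_1^{k-1}B_1^{m-1}i_1w_\alpha$ that are zero, we obtain
\[
\lambda(J^\alpha)\subseteq\lambda(I^\alpha)\quad(\alpha\ne l),\qquad\lambda(J^l)_{k+1}\le\lambda(I^l)_k\quad(k\ge1).
\]
The vanishing of $s'$ gives an intertwiner $\xi':V_2\to V_1$ with $\xi'i_2w_l=B_1i_1w_l$. In the same way, $\lambda(I^l)_k\le\lambda(J^l)_k+1$.

Now $\kappa$ is an integer combination of $1,a_1,\dots,a_r$, in which the coefficient of $a_\alpha$ for $\alpha\ne l$ is $|J^\alpha|-|I^\alpha|$. Hence $J^\alpha=I^\alpha$ for $\alpha\ne l$, and $|J^l|-|I^l|=\delta$.

Write $I^l=x_1\wedge x_2\wedge\cdots$ and $J^l=y_1\wedge y_2\wedge\cdots$. The inequalities above say that
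\[
y_1\ge x_1\ge y_2\ge x_2\ge\cdots.
\]
Choose $N$ larger than the lengths of both partitions. Below, sums over the $x_k$ run over $k\le N$, and sums over the $y_k$ run over $k\le N+1$. We have $\sum y_k-\sum x_k=\delta+c^l+1=p$. The sum of $c^l+m-k$ over the boxes $(k,m)$ of $\lambda(I^l)$ with a given $k$ is $\binom{x_k}{2}-\binom{c^l-k+1}{2}$, and similarly for $J^l$. Also $\delta c^l+\frac12\delta(\delta+1)=\binom p2-\binom{c^l+1}{2}$. Therefore
\begin{equation}\label{eq:area}
\begin{split}
\kappa&=\sum\binom{y_k}{2}-\sum\binom{x_k}{2}-\binom p2=\frac12\Bigl(\sum y_k^2-\sum x_k^2-p^2\Bigr)\\
&=\sum_{1\le k\le m\le N}(y_k-x_k)(x_m-y_{m+1}).
\end{split}
\end{equation}
To check the last equality, which is Kerov's area formula for interlacing sequences \cite{Ker93}, translate so that $y_{N+1}=0$. Then $p=\sum(y_k-x_k)$, and one expands $y_k^2-x_k^2=(y_k-x_k)^2+2(y_k-x_k)x_k$, writing $x_k$ as the sum of the gaps below it.

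Every term of the last sum in \eqref{eq:area} is non-negative, so all of them vanish. Let $k_0$ be the least $k\le N$ with $y_k>x_k$, or $k_0=N+1$ if there is none. Then $y_k=x_k$ for $k<k_0$ and $y_{k+1}=x_k$ for $k\ge k_0$. Thus $J^l=I^l\cup\{y_{k_0}\}$, and $y_{k_0}=p$.
\end{proof}

\begin{lemma}\label{lem:good}
Let $(\bI,\bJ)$ be good, and put $m=\#\{x\in I^l\mid x>p\}$. Then at this point
\[
\K=\cN_\bI^*+\cN_\bJ+Z-Z^*,\qquad\rk Z-\rk Z^T\equiv m+\nu(\bI)+\nu(\bJ)\pmod2.
\]
In particular, the fiber of $\K$ contains no trivial character.
\end{lemma}

\begin{proof}
Put $\Delta=V_\bJ-V_\bI$. By \eqref{eq:maya}, $\Delta=(u-u_0)/(t-1)$. Also $W_\bd-W_\bc=(1-t^{-1})u_0$. Hence
\[
U:=(t^{-1}-1)\Delta+W_\bd-W_\bc=u_0-t^{-1}u.
\]
The complex gives $\K=(t+t^{-1}-2)V_\bI^*V_\bJ+W_\bc^*V_\bJ+V_\bI^*W_\bd$, and so
\[
\K-\cN_\bI^*-\cN_\bJ=V_\bI^*U-V_\bJ U^*=Z-Z^*+tu^{-1}\Delta-u_0\Delta^*.
\]
The last two terms cancel, since $tu^{-1}\Delta$ and $u_0\Delta^*$ both equal $t(1-u_0u^{-1})/(t-1)$.

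Next, $\rk Z=-\delta$. By \eqref{eq:vy},
\[
\rk Z^T=v_{p-1}(I^l)-v_{c^l+1}(J^l)=m-\max(-\delta,0)-v_{c^l+1}(J^l).
\]
The coefficients of $e_lt^y$ in $\Delta$, for $y>c^l$, add up to $\max(\delta,0)$. This says that
\[
\nu(\bJ)+v_{c^l+1}(J^l)-\nu(\bI)=\max(\delta,0).
\]
Combining these gives $\rk Z-\rk Z^T=|\delta|-\delta-m+\nu(\bI)-\nu(\bJ)$, which proves the congruence.
\end{proof}

\subsection{Local structure of the kernel}

In this subsection we forget the torus action.

\begin{lemma}\label{lem:resolution}
Let $C_N\to\dots\to C_0$, with differential $d$, be a resolution of a module $M$ over a ring. Let $h$ be a map of degree $+1$ with $h^2=0$ and $dh+hd=G$. Then the projection $(C,d+h)\to(M,0)$ is an isomorphism in the absolute derived category of factorizations of $G$.
\end{lemma}

\begin{proof}
The kernel of the projection is a bounded exact complex $C'$, again equipped with $h$. If $C'_k$ is its top term, then $C'_k\oplus dC'_k$ is a contractible subfactorization. The quotient is a shorter exact complex of the same kind, and we conclude by induction.
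\end{proof}

\begin{proposition}\label{prop:local}
Let $R=\C[[\zeta,z_1,\dots,z_{2N}]]$, and let $G\in R$ vanish at the closed point. Let $K$ be a free $R$-module of finite rank, and let $s\in K$ and $s'\in K^*$ satisfy $\langle s,s'\rangle=\zeta G$. Put $\Lambda=(\Lambda^\bullet K^*,\partial)$ with $\partial=\iota_s+s'\wedge{}$.
\begin{enumerate}
\item[(a)] If one of $s$, $s'$ and $\partial G/\partial\zeta$ is nonzero at the closed point, then the fiber of $\eta\Lambda$ is zero.
\item[(b)] Suppose that $K$ has rank $N$, that $s$ and $s'$ vanish modulo the ideal $(z)=(z_1,\dots,z_{2N})$, that $G\in(z)^2$, and that $G|_{\zeta=0}$ has nondegenerate Hessian. Then the fiber of $\eta\Lambda$ has dimension $2^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $s$ or $s'$ is nonzero at the closed point, a suitable wedging or contraction operator $h$ satisfies $h^2=0$ and $\partial h+h\partial=1$. Then $\Lambda=h\Lambda\oplus\partial h\Lambda$ is a direct sum of copies of the rank one factorizations $(1,\zeta G)$ and $(\zeta G,1)$. The operation $\eta$ turns these into $(1,G)$ and $(G,1)$, which are contractible.

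If $\partial G/\partial\zeta$ is a unit, replace $\eta\Lambda$ by an isomorphic free factorization, with matrix $D$. Differentiating $D^2=G$ with respect to $\zeta$ gives a contracting homotopy.

(b) Give $K\oplus K^*$ its standard quadratic form, with constant Gram matrix $\Omega$. Then $\Lambda$ is a spinor module for the Clifford algebra of $K\oplus K^*$, and $\partial$ is the action of $v=(s,s')$. Write $v\equiv S(\zeta)z$ modulo $(z)^2$, where $S$ is a $2N\times2N$ matrix over $\C[[\zeta]]$. Comparing the terms quadratic in $z$ in $\langle s,s'\rangle=\zeta G$ gives
\[
S^{\mathsf T}\Omega S=\zeta\cdot(\text{an invertible matrix}).
\]
So $\det S$ vanishes to order exactly $N$, and $S(0)$ has corank at most $N$. The image of $S(0)$ is isotropic, so $S(0)$ also has rank at most $N$. Hence this image is a maximal isotropic subspace.

Choose a constant hyperbolic basis $\beta_k,\beta_k^*$ such that $\beta_1,\dots,\beta_N$ span $\im S(0)$, and write $v=\sum(f_k\beta_k+f'_k\beta_k^*)$. Then $\zeta,f_1,\dots,f_N$ are part of a regular system of parameters, and $\sum f_kf'_k=\zeta G$. Modulo $\zeta$ this is a relation on a regular sequence. Therefore $f'_k=\sum_mb_{km}f_m+\zeta g_k$, with $(b_{km})$ skew-symmetric. Replacing $\beta_m$ by $\beta_m+\sum_kb_{km}\beta_k^*$ gives another hyperbolic basis, in which
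\[
v=\sum(f_k\beta_k+\zeta g_k\beta_k^*),\qquad G=\sum f_kg_k.
\]
Over a local ring the graded spinor module is unique up to a shift. So, up to a shift, $\Lambda\cong(C,d+\zeta h)$, where $C=\Lambda^\bullet R^N$, $d=\iota_f$ and $h=g\wedge{}$.

It follows that $\eta\Lambda=\bigoplus_kC'_k$, where $C'_k=\{w\in C_k\mid dw\in\zeta C_{k-1}\}$ for $k$ of one parity, and $C'_k=C_k$ for $k$ of the other. Its differential is $d'+h'$, where $(d',h')=(\zeta^{-1}d,h)$ in the first case and $(d',h')=(d,\zeta h)$ in the second. We claim that $(C',d')$ resolves $R/(f)$. For $k>0$, the kernel of $d'$ on $C'_k$ is $dC_{k+1}$, by exactness of the Koszul complex. The image $d'C'_{k+1}$ lies in this kernel. It also contains it, because $C'_{k+1}$ contains $\zeta C_{k+1}$ in the first case and equals $C_{k+1}$ in the second. In degree zero we have $C'_0=R$, and $d'C'_1=(f)$ because $\zeta$ is not a zero divisor modulo $(f)$. This proves the claim.

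By Lemma~\ref{lem:resolution}, both $\eta\Lambda$ and the free factorization $(C,d+h)$ are isomorphic to $R/(f)$, up to a shift. Since $G$ lies in the square of the maximal ideal, all the $g_k$ vanish at the closed point. Hence the fiber of $(C,d+h)$ is $\Lambda^\bullet\C^N$.
\end{proof}

\subsection{Proof of the theorem}\label{sec:endproof}

\begin{proof}[Proof of Theorem~\ref{thm:clifford}]
We begin with (c). The quotient $\mathcal{Q}=\Lambda^{\mathrm{ev}}/(\eta\Lambda)^{\mathrm{ev}}$ is killed by the invariant function $\zeta$. So there is an equivariant exact sequence on $Y$,
\[
0\to\mathcal{Q}\to(\eta\Lambda)^{\mathrm{ev}}/\zeta\to\Lambda^{\mathrm{ev}}/\zeta\to\mathcal{Q}\to0.
\]
Thus $\eta\Lambda/\zeta$ and $\Lambda/\zeta$ have the same class, namely $\eu(\K)$. The same argument applies to $\Lambda'$.

For (a), let $(\bI,\bJ)\in Y$ be a fixed point. The completed local ring of $\widetilde Y$ there is $\C[[\zeta,z_1,\dots,z_{2N}]]$, where we take the $z_k$ to be $T$-eigenvectors. Their weights are nontrivial, and the fixed curve is $z=0$. Since $G$ is invariant, $G\equiv\kappa\zeta$ modulo $(z)^2$. By Lemma~\ref{lem:ham}, $G|_{\zeta=0}$ has nondegenerate Hessian. The operation $\eta$ commutes with flat base change, and $\eta\Lambda$ has no $\zeta$-torsion. So the dimension of $\cP|_{(\bI,\bJ)}$ is that of the fiber considered in Proposition~\ref{prop:local}.

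If $(\bI,\bJ)$ is not good, then Lemma~\ref{lem:bad} and Proposition~\ref{prop:local}(a) give $\cP|_{(\bI,\bJ)}=0$. Hence $M_{\bI\bJ}=0$ in Lemma~\ref{lem:matrix}.

Suppose that $(\bI,\bJ)$ is good. By Lemma~\ref{lem:good}, $\K$ has rank $N$, and $\K$ and $\K'$ have no invariant part along the fixed curve. The invariant sections $s$ and $s'$ therefore vanish on this curve, and Proposition~\ref{prop:pairing} gives $\kappa=0$. Now Proposition~\ref{prop:local}(b) and Lemma~\ref{lem:matrix} show that $M_{\bI\bJ}$ is one-dimensional. By (c), Lemma~\ref{lem:good} and \eqref{eq:flip},
\begin{equation}\label{eq:final}
\begin{split}
\ch M_{\bI\bJ}&=(-1)^{\nu(\bI)+\nu(\bJ)}\,\frac{\eu(\K)\det Z}{\eu(\cN_\bI^*)\eu(\cN_\bJ)}\\
&=(-1)^{\nu(\bI)+\nu(\bJ)+\rk Z-\rk Z^T}=(-1)^m.
\end{split}
\end{equation}
So $M_{\bI\bJ}=\C[m]$, with trivial action of $T$. Since $\psi^l(p)\bI=(-1)^m\bJ$, this proves (a) for $\Psi^l(p)$.

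For $\Psi^l(p)^*$, apply Proposition~\ref{prop:local} to $\K'$, $s'$, $-s$ and $-G$. At a good point $\K'=\cN_\bJ^*+\cN_\bI+Z^*-Z$, so the computation \eqref{eq:final} again gives $(-1)^m$.

Finally, the functors in (b) are matrix functors. By (a), the matrices of $\Psi^l(p)$ and $\Psi^l(p)^*$ are dual transposes of each other, which gives biadjointness. A word in the $\psi$'s and $\psi^*$'s sends $\bI$ to zero or to $\pm\bJ$, and the corresponding functor sends $S_\bI$ to zero, $S_\bJ$ or $S_\bJ[1]$ accordingly. Exactly one of $\psi^l(p)\psi^l(p)^*\bI$ and $\psi^l(p)^*\psi^l(p)\bI$ is nonzero, and it equals $\bI$. Together with the Clifford relations in $\mathbf{F}$, this shows that the two sides of each isomorphism in (b) agree on every $S_\bI$. Hence they are isomorphic as functors.
\end{proof}

\section{Proofs of Theorems~\ref{thm:heis} and~\ref{thm:nogo}}\label{sec:proof2}

\subsection{Positive functors}

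Call a matrix functor \emph{positive} if all its multiplicity spaces $M_{xy}$ are even and have trivial $T$-action. Sums, composites and adjoints of positive functors are positive. A positive functor is determined up to isomorphism by its action on $K_0$.

\begin{proof}[Proof of Theorem~\ref{thm:heis}]
For $n\ne0$, the operator $\psi^l(p-n)\psi^l(p)^*$ kills $\mathbf{F}^\bc_k$ when $|p|$ is large. By Theorem~\ref{thm:clifford}(a), the sums are therefore finite on each summand, and $\mathsf{B}^l(n)$ acts as $b^l(n)$.

The operator $\psi^l(p+1)\psi^l(p)^*$ replaces the entry $p$ of $I^l$ by $p+1$, with sign $+1$, or gives zero if this is impossible. In other words, it adds a box of content $p-c^l$ to $\lambda(I^l)$. Hence $\mathsf{X}^l(p)$ is positive, and so is $\sH^l(n)$.

Boxes added successively with increasing contents have distinct second coordinates, so they form a horizontal strip. Conversely, every horizontal strip arises in this way exactly once. By Pieri's rule \cite[I.5]{Mac95}, $\sH^l(n)$ acts as $h^l(n)$, and so $\sH^l(n)^*$ acts as $h^l(n)^*$. The two sides of each asserted isomorphism are positive. They agree on $K_0(\cA)$, by \eqref{eq:heis} and the commutation relations preceding it. Hence they are isomorphic.
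\end{proof}

\subsection{The obstruction for coherent sheaves}

We use the well-known fact that a trivial canonical bundle obstructs semiorthogonal decompositions (see \cite{KO} for the proper case), and include the argument in the form we need.

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Suppose that $\Psi$ and $\Psi^*$ exist. Choose $\bc$ with $c^l=p-1$, and put $X=\M_\bc(r,2)$. If $\lambda(I^l)=(1,1)$ then $p\in I^l$, and if $\lambda(I^l)=(2)$ then $p\notin I^l$. By (i), both functors are nonzero on $\mathcal{D}_\bc(r,2)$.

Let $\mathcal{U}$ and $\mathcal{V}$ be the kernels of $\Psi$ and $\Psi^*$ in $\mathcal{D}_\bc(r,2)$. They are stable under shifts and under tensoring by characters. By (ii) and (iii), every object $S$ lies in an exact triangle $U\to S\to V$ with $U\in\mathcal{U}$ and $V\in\mathcal{V}$. Neither kernel is the whole category, so both are nonzero.

Let $U\in\mathcal{U}$ and $V\in\mathcal{V}$. The map $\Psi\Psi^*U\to U$ is an isomorphism, and $\Psi\Psi^*V=0$. By naturality, every morphism $U\to V$ is zero. Applying this to all shifts and twists of $V$, we see that the non-equivariant groups $\Ext^*(U,V)$ vanish. The variety $X$ is projective over an affine variety and has trivial canonical bundle. Grothendieck duality over the affine base then gives $\Ext^*(V,U)=0$. In particular, all the above triangles split.

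Fix nonzero objects $U\in\mathcal{U}$ and $V\in\mathcal{V}$, and an equivariant ample line bundle $L$. For $k\gg0$, both $\Ext^*(U,L^k)$ and $\Ext^*(V,L^k)$ are nonzero, by Serre vanishing. But $L^k$ is indecomposable because $X$ is connected, so it lies in $\mathcal{U}$ or in $\mathcal{V}$. This is a contradiction. The argument is symmetric in $\Psi$ and $\Psi^*$, and applies without change to the non-equivariant categories.
\end{proof}

\section{Vertex operators and geometry}\label{sec:further}

\subsection{The affine Lie algebra}

Let $r\ge2$. For $k=r(p-1)+l$ with $1\le l\le r$, define functors on $\cA_\bc(r,n)$ by
\[
\Xi(k)=\Psi^l(p)[c^1+\dots+c^{l-1}],\qquad\Xi(k)^*=\Psi^l(p)^*[c^1+\dots+c^{l-1}].
\]
For $1\le\alpha\le r$, put
\[
\mathsf{E}_\alpha=\bigoplus_{k\equiv\alpha\ (\mathrm{mod}\ r)}\Xi(k)\Xi(k+1)^*,\qquad
\mathsf{F}_\alpha=\bigoplus_{k\equiv\alpha\ (\mathrm{mod}\ r)}\Xi(k+1)\Xi(k)^*.
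\]
Let $h_\alpha=c^\alpha-c^{\alpha+1}$ for $\alpha<r$, and let $h_r=c^r-c^1+1$.

\begin{corollary}\label{cor:affine}
On $K_0(\cA)$, the functors $\mathsf{E}_\alpha$ and $\mathsf{F}_\alpha$ act as the Chevalley generators in the level one Fock representation of $\widehat{\mathfrak{sl}}_r$. On $\cA_\bc(r,n)$ we have $\mathsf{E}_\alpha\mathsf{F}_\beta\cong\mathsf{F}_\beta\mathsf{E}_\alpha$ for $\alpha\ne\beta$, and
\[
\mathsf{E}_\alpha\mathsf{F}_\alpha\oplus\id^{\oplus\max(-h_\alpha,0)}\cong\mathsf{F}_\alpha\mathsf{E}_\alpha\oplus\id^{\oplus\max(h_\alpha,0)}.
\]
The Serre relations, with their negative terms moved to the other side, also hold as isomorphisms of functors.
\end{corollary}

\begin{proof}
The shifts make different colors anticommute. So the operators induced by $\Xi(k)$ and $\Xi(k)^*$ satisfy the one-colored Clifford relations. The vacuum of charge zero is killed by $\Xi(k)$ for $k\le0$ and by $\Xi(k)^*$ for $k>0$. This gives an isomorphism $F\cong\mathbf{F}$ that takes monomials to monomials up to sign. Under it, our functors act as $\sum_{k\equiv\alpha}\psi(k)\psi(k+1)^*$ and its adjoint. These are the Chevalley generators of the Fock representation, and their commutator is $h_\alpha$. Their matrices in the monomial basis of $F$ have entries $0$ and $1$. After shifting the objects $S_\bI$ according to the signs, all the functors in the statement are therefore positive, and the relations lift from $K_0$.
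\end{proof}

\subsection{Fixed loci and quiver varieties}

Let $\Gamma\subseteq T$ be a closed subgroup, and put
\[
\cA^\Gamma=\bigoplus_{\bc,n}\MF^T\bigl(\M_\bc(r,n)^\Gamma,H_\bc\bigr).
\]
If $\Gamma$ is the cyclic subgroup of order $k\ge2$ in the last factor of $T$, the components of these fixed loci are the Nakajima quiver varieties of type $\widehat A_{k-1}$, for the standard stability condition. Every nonzero framing occurs for suitable $r$ and $\bc$. If $\Gamma$ is the whole last factor, we obtain quiver varieties of type $A_\infty$.

On a $\Gamma$-fixed locus, a superscript $\Gamma$ on a virtual bundle denotes its invariant part. The sections $s$ and $s'$ restrict to sections of $\K^\Gamma$ and $(\K')^\Gamma$ on $\widetilde Y^\Gamma$. Define kernels as in Section~\ref{sec:functors}, using these bundles and $\det Z^\Gamma$, and shift them by the locally constant integer $\rk Z-\rk Z^\Gamma$.

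\begin{theorem}\label{thm:fixed}
For every $\Gamma$, these kernels define functors on $\cA^\Gamma$ that satisfy Theorem~\ref{thm:clifford}\textup{(a)} and~\textup{(b)}, where now $\ch_\bI S_\bI=(-1)^{\nu(\bI)}\eu(\cN_\bI^\Gamma)$. Theorem~\ref{thm:heis} and Corollary~\ref{cor:affine} also hold for $\cA^\Gamma$.
\end{theorem}

\begin{proof}
The locus $\M_\bc(r,n)^\Gamma$ is a smooth symplectic subvariety containing all the $T$-fixed points. The locus $\tM_\bc(r,n)^\Gamma$ is smooth over $\C$ and contains the fixed curves. So Lemma~\ref{lem:ham} holds for them, with the same proof. Proposition~\ref{prop:pairing} and Lemma~\ref{lem:bad} hold by restriction. At a good point, taking invariants in Lemma~\ref{lem:good} gives
\[
\K^\Gamma=(\cN_\bI^\Gamma)^*+\cN_\bJ^\Gamma+Z^\Gamma-(Z^\Gamma)^*.
\]
Thus $\K^\Gamma$ contains no trivial character, and its rank is half the dimension of $Y^\Gamma$ at that point. The argument of Section~\ref{sec:endproof} now applies. In \eqref{eq:final}, the exponent $\rk Z-\rk Z^T$ becomes $\rk Z^\Gamma-\rk Z^T$, and the shift of the kernel restores the difference. The remaining statements were deduced from Theorem~\ref{thm:clifford}(a) alone.
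\end{proof}

\subsection{Further directions}

Three questions remain open. The first is whether the kernels can be refined to $\Z$-graded ones, equivariant for the full two-dimensional torus of $\C^2$, so that the shift in Theorem~\ref{thm:clifford}(b) becomes $[1]$ or $[-1]$ according to the order of $p$ and $q$, as in \cite{Gon}. The second is whether $\mathsf{B}^l(n)$ has a kernel built directly from the Ext bundle between spaces of equal charge. The third is to describe the natural transformations of the Heisenberg category by explicit maps of Koszul complexes.

\end{document}
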